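\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{exm}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tf}{\tilde f}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Ground states of the ferromagnetic spin chains of the quantum affine algebras $U_q(\widehat{\g})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infinite volume ground states of the ferromagnetic XXZ chain were classified by Matsui and by Koma \& Nachtergaele. We solve the same problem for the integrable ferromagnetic chain of any Kirillov--Reshetikhin module of an untwisted quantum affine algebra, for all $0<q<1$. The pure ground states form exactly one equivalence class for each ordered pair of extremal weights. This comes from a factorization theorem, by which the Hamiltonian of each class is, up to a constant, a direct sum of copies of the vacuum Hamiltonian. We deduce the exact spectral gap above every ground state and the energies of all domain walls. We also extend the Gottstein--Werner classification of zero-energy states to all $U_q(\g)$-invariant ferromagnetic chains, where the classes correspond to Bruhat intervals.
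\end{abstract}
{\bf AMS Subject Classification No.:} 82B10, 82B23, 17B37, 46L60

\tableofcontents

\section{Introduction}

A ground state of an infinite quantum spin system is a state whose energy cannot be lowered by a local perturbation. The problem of listing all of them, discussed by Bratteli \& Robinson at the end of Section~6.2 of \cite{BR}, has been solved for few models. For the ferromagnetic XXZ chain, Alcaraz, Salinas \& Wreszinski \cite{ASW} and Gottstein \& Werner \cite{GW} found kink and antikink ground states besides the two aligned ones. Gottstein \& Werner classified the zero-energy states of the $U_q(\mathfrak{sl}_2)$-invariant form of the interaction, and asked whether the four known classes exhaust the ground states. Matsui \cite{Mat} proved that they do, and Koma \& Nachtergaele \cite{KN98} treated the XXZ chains of all spins. The exact gap for spin $\frac12$ was computed in \cite{KN97}. The other solved cases listed by Cha, Naaijkens \& Nachtergaele \cite{CNN} are the XY chain, chains with a unique frustration free matrix product ground state, and Kitaev's abelian models.

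The spin $\frac12$ XXZ chain is the first member of a large family. Each Kirillov--Reshetikhin module $V$ of an untwisted quantum affine algebra gives an integrable chain, whose interaction is the derivative of the $R$-matrix. The Perk--Schultz chains \cite{PS} and the Zamolodchikov--Fateev chain \cite{ZF} are examples. We know of no earlier classification of the ground states of these ferromagnets beyond the first member.

In this article we classify them for the whole family and all $0<q<1$ (Theorem~\ref{th:main}). Let $\lambda$ be the highest weight of $V$, supported at the node $j$, and let $W$ be the Weyl group. For $\mu,\nu\in W\lambda$, let $H_{\mu\nu}$ be the Hamiltonian of the chain polarized along $\mu$ far to the left and along $\nu$ far to the right. We prove that
\[
H_{\mu\nu}\cong \bigl(H_{\lambda\lambda}+e(\mu,\nu)\bigr)\otimes 1
\quad\text{on}\quad \cH_{\lambda\lambda}\otimes\ell^2(\Z^r\times\N^s),
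\]
where $r$, $s$ and the number $e(\mu,\nu)$ are given by a recursion. The pure ground states are exactly the lowest eigenvectors of these $|W\lambda|^2$ operators. The gap above each of them is $(1-q^m)/(1+q^m)$ with $m=(\lambda|\alpha_j)$. For an arbitrary $U_q(\g)$-invariant ferromagnetic chain, integrable or not, the same method gives all zero-energy states and shows that they are gapped (Theorem~\ref{th:bruhat}).

The proofs for the XXZ chain rest on explicit kinks, which can be taken to be product states. In higher rank a domain wall may pass through several intermediate phases, and we construct it recursively instead. The generators of the quantum group grow exponentially with the length of the chain. Their phases, which are the crystal operators of Kashiwara \cite{Ka91}, can nevertheless be followed to the infinite chain, where they split off a copy of $\ell^2(\Z)$ or $\ell^2(\N)$. The device of splitting off a shift for one simple reflection and then recursing is used by Giri \& Pal \cite{GP} to classify the irreducible representations of $C(SU_0(n+1))$. Our recursion on pairs of weights has the shape of Deodhar's recursion for Bruhat intervals \cite{De}. The Bethe ansatz is not used.

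The paper is arranged as follows. Section~2 reduces the ground state problem to a spectral problem for the operators $H_{\mu\nu}$. Section~3 introduces the chains and shows that this reduction applies to them. Section~4, which involves only $U_q(\mathfrak{sl}_2)$, contains the passage to the infinite chain. The factorization and classification theorems are in Section~5. The gap, the wall energies and the $U_q(\g)$-invariant chains are treated in Section~6.

Throughout, $0<q<1$ and $\N=\{0,1,\dots\}$. For an operator $X$ on $V$ we write $\partial X=X\otimes1-1\otimes X$. Unitary equivalence of operators is denoted by $\cong$.

\section{Ferromagnetic interactions and their sectors}

Let $V$ be a finite dimensional Hilbert space and $\mathcal A=\bigotimes_{x\in\Z}\mathrm{End}(V)$ the quasi-local $C^*$-algebra. An \emph{interaction} is a self-adjoint operator $h$ on $V\otimes V$. Let $h_x$ be its copy at the sites $x,x+1$. The operator $H_n=\sum_{|x|<n}h_x$ acts on the space $\cH_n=V^{\otimes 2n}$ of the sites $-n<x\le n$. A state $\omega$ is a \emph{ground state} if
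\[
\lim_n\omega(A^*[H_n,A])\ge0\quad\text{for all local }A .
\]
For self-adjoint $X$, the interactions $h$ and $h+\partial X$ have the same dynamics and the same ground states; we call them \emph{equivalent}. If $h\geq0$, a \emph{zero-energy state} is one with $\omega(h_x)=0$ for all $x$. It is a ground state.

For unit vectors $a,b\in V$, let $\cH(a,b)$ be the Hilbert space inductive limit of the $\cH_n$ under the maps $\xi\mapsto a\otimes\xi\otimes b$. It carries an irreducible representation of $\mathcal A$. Vectors in $\bigcup_n\cH_n$ are called \emph{local}. Suppose that $h$ annihilates $a\otimes a$ and $b\otimes b$. Then $H\xi=\lim_nH_n\xi$ is defined for local $\xi$, and $\|H^r\xi\|\le C_\xi^{r+1}r!$. By Nelson's theorem $H$ is essentially self-adjoint, and we denote its closure by $H$ as well. It follows that $e^{itH_n}\to e^{itH}$ strongly, so $H$ implements the dynamics. Since the sum telescopes,
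\begin{equation}\label{eq:tele}
\text{if $Xa=\alpha a$ and $Xb=\beta b$, then $h+\partial X$ has Hamiltonian $H+\alpha-\beta$.}
\end{equation}

Now fix a finite orthonormal family $(v_\mu)_{\mu\in\Lambda}$ in $V$, and let $\cE$ be the span of the vectors $v_\mu\otimes v_\mu$. Write $\cH_{\mu\nu}=\cH(v_\mu,v_\nu)$, with representation $\pi_{\mu\nu}$ and, when $h\cE=0$, Hamiltonian $H_{\mu\nu}$. The $\pi_{\mu\nu}$ are pairwise inequivalent.

\begin{dfn}
An interaction $h$ is \emph{ferromagnetic} if $h\ge0$ and $\ker h=\cE$. In this case we put $e(\mu,\nu)=\inf\operatorname{spec}H_{\mu\nu}$ and $\cG_{\mu\nu}=\ker(H_{\mu\nu}-e(\mu,\nu))$.
\end{dfn}

The next proposition follows the finite energy argument of \cite{Mat,KN98}. It leaves open whether $\cG_{\mu\nu}\neq0$ for $\mu\neq\nu$.

\begin{prop}\label{pr:sectors}
Let $h$ be ferromagnetic.
\begin{enumerate}
\item The ground states are exactly the states $\sum_{\mu,\nu}\mathrm{Tr}(\rho_{\mu\nu}\pi_{\mu\nu}(\cdot))$, where the $\rho_{\mu\nu}\ge0$ are supported in $\cG_{\mu\nu}$ and have total trace $1$.
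\item One has $e(\nu,\nu)=0$, the space $\cG_{\nu\nu}$ is spanned by $\Omega_\nu=\bigotimes_xv_\nu$, and $0$ is isolated in $\operatorname{spec}H_{\nu\nu}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be the projection onto $\cE$, and choose $c>0$ with $h\ge c(1-p)$. The $p_x$ are diagonal in a product basis. Hence $H_{\nu\nu}\ge c\sum_x(1-p_x)\ge c(1-|\Omega_\nu\rangle\langle\Omega_\nu|)$, which gives (2).

Let $\omega$ be a ground state with GNS vector $\Omega$. By \cite[Lemma~4.1]{KN98}, $\sum_x\omega(h_x)\le2\|h\|$. In the GNS space, let $P_n^{\mu\nu}$ be the strong limit of the products of the projections onto $v_\mu$ at the sites $x\le-n$ and onto $v_\nu$ at the sites $x>n$. Then
\[
\Bigl\langle\Omega,\Bigl(1-\sum_{\mu,\nu}P_n^{\mu\nu}\Bigr)\Omega\Bigr\rangle\le\sum_{|x|>n}\omega(1-p_x)\longrightarrow0 .
\]
As $n\to\infty$ the $P_n^{\mu\nu}$ increase to mutually orthogonal projections $P^{\mu\nu}$ that commute with $\mathcal A$, and $\Omega=\sum P^{\mu\nu}\Omega$. The vector functional of $P_n^{\mu\nu}\Omega$ is a pure product outside $(-n,n]$, so it is normal in $\pi_{\mu\nu}$. The same holds for that of $P^{\mu\nu}\Omega$, which is their norm limit. Thus $\omega$ is a countable convex combination of vector states of the $\pi_{\mu\nu}$.

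The ground states form a face \cite[Theorem~5.3.37]{BR}, so each of these vector states is a ground state. A state is a ground state if and only if it is invariant and its GNS Hamiltonian is positive \cite[Proposition~5.3.19]{BR}. As $\pi_{\mu\nu}$ is irreducible, for a vector $\psi\in\cH_{\mu\nu}$ this means that $H_{\mu\nu}\psi=e\psi$ and $H_{\mu\nu}-e\ge0$ for some $e$. That is, $\psi\in\cG_{\mu\nu}$. This proves both inclusions in (1).
\end{proof}

\section{The chains associated with $U_q(\widehat\g)$ and $U_q(\g)$}

Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$ ($i\in I_0$), highest root $\theta$, Weyl group $W$ and Coxeter number $\kappa$. Put $I=I_0\cup\{0\}$, $\alpha_0=-\theta$ and $s_0=s_\theta$. Normalize the invariant form $(\cdot|\cdot)$ so that short roots have square length $2$. Put $d_i=(\alpha_i|\alpha_i)/2$, $q_i=q^{d_i}$ and $\mu_i=(\mu|\alpha_i)/d_i$. Let $\rho^\vee$ be the half sum of the positive coroots.

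All modules are finite dimensional weight modules. On such a module $J_i$ denotes the operator equal to $\mu_i$ on the weight space of weight $\mu$. The quantum affine algebra $U_q(\widehat\g)$ has generators $E_i$, $F_i$ and $K_i^{\pm1}=q_i^{\pm J_i/2}$ for $i\in I$. We use $[E_i,F_i]=(K_i^2-K_i^{-2})/(q_i-q_i^{-1})$ and
\begin{equation}\label{eq:cop}
\Delta(E_i)=E_i\otimes K_i+K_i^{-1}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i+K_i^{-1}\otimes F_i .
\end{equation}
Other conventions differ by a rescaling of the generators and by the order of tensor factors, which does not affect the facts quoted below. The generators with $i\in I_0$ give $U_q(\g)$, and those with a single index $i$ give a copy $U_i$ of $U_{q_i}(\mathfrak{sl}_2)$. A module is \emph{unitary} if it has an inner product with $E_i^*=F_i$ and $K_i^*=K_i$. Tensor products of unitary modules are unitary.

Our one-site space $V$ will be a simple unitary module of $U_q(\widehat\g)$ or $U_q(\g)$ with highest weight $\lambda\ne0$. We take $\Lambda=W\lambda$. For $\mu\in\Lambda$ the weight space $V_\mu$ is spanned by a unit vector $v_\mu$, and all other weights are shorter than $\lambda$. Thus $E_iv_\mu=0$ if $\mu_i\ge0$, and then $F_i^{\mu_i}v_\mu$ is a nonzero multiple of $v_{s_i\mu}$.

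\begin{dfn}
An interaction $h$ is \emph{symmetric at $i$}, with constant $c_i\in\mathbb R$, if $h-c_i\,\partial J_i$ commutes with the action of $U_i$ on $V\otimes V$.
\end{dfn}

\paragraph{Kirillov--Reshetikhin modules.}
Fix $j\in I_0$. For $k\ge0$ and $c\in\C^\times$, let $M_k(c)$ be the simple $U_q(\widehat\g)$-module whose $j$-th Drinfeld polynomial is given by the string $cq_j^{k-1},cq_j^{k-3},\dots,cq_j^{1-k}$, the other polynomials being $1$. Its highest weight is $k\varpi_j$. Multiplying $E_0$ by $y$ and $F_0$ by $y^{-1}$ multiplies $c$ by $y^{\pm1}$, the sign depending on conventions. We need the following known facts.

\begin{itemize}
\item[(F1)] The character of $M_k(c)$ does not depend on $q$, and $M_{k+1}(c)\otimes M_{k-1}(c)$ is simple \cite[Sections 3 and 6]{He}.
\item[(F2)] $M_k(c)\otimes M_k(c')$ is simple unless $c'/c=q^s$ for an integer $s$ with $|s|\ge2d_j$.
\item[(F3)] The ratios $c'/c$ for which $M_k(c)\otimes M_k(c')$ is not generated by the product of the highest weight vectors form a finite set, lying on one side of the unit circle \cite{Ch}. (Chari works over $\C(q)$. Her argument applies when $q$ is not a root of unity, and the result is used in that form in \cite{He}.)
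\item[(F4)] In a simple module of highest weight $\beta$, the multiplicity of the weight $\beta-\alpha_j$ is the number of strings in the decomposition of the $j$-th Drinfeld polynomial into strings in general position. This is the theory of $U_q(\widehat{\mathfrak{sl}}_2)$ \cite[Section~12.2]{CP}, applied at the node $j$.
\end{itemize}

Let us recall how (F2) follows from \cite[Section~4]{He}. Put $a=cq_j^{1-k}$. The $q$-character of $M_k(c)$ involves only spectral parameters in $aq^{\Z}$, and its highest monomial is $\mathbf m_a=Y_{j,a}Y_{j,aq_j^2}\cdots Y_{j,aq_j^{2k-2}}$. Every other monomial is $\le\mathbf m_aA_{j,aq_j^{2k-1}}^{-1}$, and so is right-negative. If $a'/a=q^s$ with $s$ an integer and $|s|<2d_j$, multiplying this bound by $\mathbf m_{a'}$ keeps it right-negative, and likewise with $a$ and $a'$ interchanged. If $a'/a\notin q^\Z$, the two characters have no common variable. In both cases the product has a single dominant monomial, so the tensor product is simple.

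We include a proof of the next lemma for completeness. The induction step is the complementary series argument used for Speh representations (see \cite{Ta}).

\begin{lem}\label{lm:unitary}
There is a $c\in\C^\times$ such that $M_k(c)$ is unitary for all $k$.
\end{lem}

\begin{proof}
Let $M^\dagger$ be the conjugate dual of a module $M$. A simple module has a nondegenerate invariant Hermitian form exactly when $M^\dagger$ is isomorphic to $M$. We normalize the form at the highest weight vector. Its signature is then constant along a continuous family of simple modules.

Over $\mathbb Q(q)$, Kashiwara's fundamental module has a global basis \cite{Ka02} that is almost orthonormal for an invariant symmetric form \cite{Na,BN}. Specialize the integral form at $q\in(0,1)$. The result has a fundamental module as a composition factor, so it is simple by (F1). Its form is therefore nondegenerate for all $q$. It is positive for small $q$, hence for all $q$. This gives a unitary $M_1(c)$.

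We have $M_1(cy)^\dagger\cong M_1(cy^{-1})$ for $y>0$, and $\dagger$ respects tensor products. Now $M_k(c)$ is the composition factor of $\bigotimes_{r=1}^kM_1(cq_j^{k+1-2r})$ that contains the highest weight. Since the Grothendieck ring is commutative, every $M_k(c)$ has an invariant form.

Assume that $M_k(c)$ is unitary, and let $N_t=M_k(cq_j^t)\otimes M_k(cq_j^{-t})$. For $0\le t<1$ this module is simple by (F2), and so it is isomorphic to $N_t^\dagger$. It is unitary for $t=0$, hence for all $0\leq t<1$. Let $\phi_t(x)$ be the diagonal entry of $x\in U_q(\widehat\g)$ at the highest weight vector of $N_t$. The functional $\phi_t$ is positive for $t<1$, and by continuity for $t=1$. But $\phi_1$ is also the corresponding entry in the composition factor of $N_1$ containing the highest weight, which is $M_{k+1}(c)\otimes M_{k-1}(c)$ by (F1). So this module is unitary. Its form is the product of the forms of the two factors, and therefore both are definite.
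\end{proof}

\paragraph{The integrable interaction.}
Let $V=M_k(c)$ be unitary, with $k\geq1$ and $\lambda=k\varpi_j$. Let $V^z$ be $V$ with every $F_i$ multiplied by $z$ and every $E_i$ by $z^{-1}$. Let $g_z$ act on $V_\beta$ by $z^{\langle\lambda-\beta,\rho^\vee\rangle}$. Conjugation by $g_z$ identifies $V^z$ with $M_k(cz^{\pm\kappa})$. Let
\[
R(z):V^z\otimes V\to V\otimes V^z
\]
be the intertwiner that fixes $v_\lambda\otimes v_\lambda$. It is rational in $z$, and by uniqueness
\begin{equation}\label{eq:gauge}
R(z)R(z^{-1})=1,\qquad R(\zeta z)=(1\otimes g_\zeta)R(z)(g_\zeta^{-1}\otimes1)\quad\text{if }\zeta^\kappa=1 .
\end{equation}
It is a scalar multiple of the operator given by the universal $R$-matrix \cite{FR}. Thus, as a formal series,
\begin{equation}\label{eq:series}
R(z)=(1+O(z))\;\sigma Q\sum_{d\ge0}z^d\Theta_d ,
\end{equation}
where the first factor is a scalar and $\sigma$ is the flip. Here $Q$ equals $q^{(\lambda|\lambda)-(\beta|\beta')}$ on $V_\beta\otimes V_{\beta'}$, and $\Theta_0=1$. Each $\Theta_d$ is a sum of terms whose first leg is a monomial $F_{i_1}\cdots F_{i_d}$ times a function of the weight. (The sign of the exponent in $Q$ is forced by the relation $R(0)(K_i^{-1}\otimes F_i)=(F_i\otimes K_i)R(0)$.) Observe that
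\begin{equation}\label{eq:strict}
\sigma Q=1\text{ on }\cE,\qquad \|\sigma Q|_{\cE^\perp}\|<1 .
\end{equation}

\begin{dfn}
The \emph{Kirillov--Reshetikhin chain} of $V$ is the chain with interaction $h=\kappa^{-1}R'(1)$.
\end{dfn}

We will use the boundary Schwarz lemma in the following form. If $f$ is holomorphic near the closed unit disc, $|f|\le1$ on the disc and $f(1)=1$, then $f'(1)$ is real and
\begin{equation}\label{eq:julia}
f'(1)\ge\frac{1-|f(0)|}{1+|f(0)|}.
\end{equation}
This follows from the inequality $|f(t)|\le(t+|f(0)|)/(1+t|f(0)|)$ as $t\to1-$.

\begin{prop}\label{pr:affine}
The operator $R(z)$ is holomorphic and contractive for $|z|\le1$, unitary for $|z|=1$, and $R(1)=1$. The interaction $h$ is ferromagnetic, and it is symmetric at every $i\in I$ with $c_i=1/(2\kappa)$.
\end{prop}

\begin{proof}
For $|z|=1$ both modules are unitary, and they are simple by (F2). Hence $R(z)$ is unitary, $R(1)=1$, and $h$ is self-adjoint.

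The leading Laurent coefficient of $R$ at a pole $z\neq0$ is an intertwiner that kills $v_\lambda\otimes v_\lambda$. By (F3), these poles lie on one side of the unit circle. There is no pole at $0$, by \eqref{eq:series}. If there were a pole inside the circle, $R$ would be holomorphic outside it, with $R(\infty)=(\sigma Q)^{-1}$ of norm greater than $1$. This contradicts the maximum principle. So $R$ is holomorphic in the disc, and therefore contractive there.

If $\mu_i>0$, the operator $F_i^{2\mu_i}$ maps $v_\mu\otimes v_\mu$ to the same nonzero multiple of $v_{s_i\mu}\otimes v_{s_i\mu}$ in the two modules. So $R(z)=1$ on $\cE$, and $h\cE=0$. For a unit vector $\psi\perp\cE$, apply \eqref{eq:julia} to $\langle\psi,R(z)\psi\rangle$. By \eqref{eq:strict} we get $\langle\psi,h\psi\rangle>0$.

Finally, differentiate the relation
\[
R(z)(zF_i\otimes K_i+K_i^{-1}\otimes F_i)=(F_i\otimes K_i+zK_i^{-1}\otimes F_i)R(z)
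\]
at $z=1$. This gives
\[
[R'(1),\Delta(F_i)]=K_i^{-1}\otimes F_i-F_i\otimes K_i=\tfrac12[\partial J_i,\Delta(F_i)] .
\]
So $R'(1)-\frac12\partial J_i$ commutes with $\Delta(F_i)$, and being self-adjoint, with $\Delta(E_i)$. It also preserves weights.
\end{proof}

\paragraph{Invariant ferromagnets.}
Now let $V=V(\lambda)$ be a simple unitary $U_q(\g)$-module with $\lambda\neq0$. An \emph{invariant ferromagnet} is an interaction $g\ge0$ that commutes with $U_q(\g)$ and whose kernel is the component $V(2\lambda)$ of $V\otimes V$. For $\g=\mathfrak{sl}_2$ and $V=\C^2$ this is the interaction studied in \cite{GW}.

\begin{prop}\label{pr:finite}
If $g$ is an invariant ferromagnet, then $g+\epsilon\,\partial\rho^\vee$ is ferromagnetic for all small $\epsilon>0$.
\end{prop}

\begin{proof}
The normalized braiding of $V\otimes V$ is a finite sum $R=\sigma Q\sum_d\Theta_d$ with $\Theta_d$ as in \eqref{eq:series}, involving only indices in $I_0$. It is self-adjoint \cite[Section~2.6]{NT}. Its square acts on a component $V(\beta)$ by $q^{C(2\lambda)-C(\beta)}$, where $C(\beta)=(\beta|\beta+2\rho)\le C(2\lambda)$. Thus $\|R\|=1$, and $R=1$ on $V(2\lambda)$. The polynomial
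\[
R(z)=\sigma Q\sum_dz^d\Theta_d=(1\otimes z^{-\rho^\vee})R\,(z^{\rho^\vee}\otimes1)
\]
is contractive on the unit circle, hence on the disc. Let $\psi\in V(2\lambda)$ be a unit vector orthogonal to $\cE$. By \eqref{eq:julia} and \eqref{eq:strict},
\[
\langle\psi,\partial\rho^\vee\psi\rangle=\langle\psi,R'(1)\psi\rangle>0 .
\]
Both $g$ and $\partial\rho^\vee$ vanish on $\cE$. On $\cE^\perp$ we have $g\geq0$, and the form of $\partial\rho^\vee$ is positive definite on the kernel of $g$. So $g+\epsilon\,\partial\rho^\vee$ is positive definite on $\cE^\perp$ for small $\epsilon$.
\end{proof}

\section{Kashiwara operators on an infinite chain}

In this section all modules are unitary modules of $U_q(\mathfrak{sl}_2)$ with the coproduct \eqref{eq:cop}, and we drop the index $i$. Let $\tf$ be the partial isometry in the polar decomposition of $F$. Every module has an orthonormal basis of vectors $\tf^r\eta$, where $\eta$ runs through an orthonormal family of highest weight vectors, $\eta$ has weight $N$, and $0\le r\le N$. We call it a \emph{string basis}. Define operators $\ve$ and $\vp$ by
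\[
\ve\,\tf^r\eta=r\,\tf^r\eta,\qquad \vp\,\tf^r\eta=(N-r)\,\tf^r\eta .
\]
Then $J=\vp-\ve$ and $E^*E=[\ve][\vp+1]$, where $[t]=(q^t-q^{-t})/(q-q^{-1})$. The operators $\tf$, $\ve$ and $\vp$ commute with all intertwiners.

In the next two lemmas, $a$ and $b$ are unit highest weight vectors of weights $l$ and $l'$, and $b^-=\tf^{\,l'}b$.

\begin{lem}\label{lm:cg}
Let $\psi=\tf^r\eta$ be a string basis vector, with $\eta$ of weight $N$. Then
\begin{align*}
\langle a\otimes\psi,\tf^r(a\otimes\eta)\rangle&=\prod_{s=1}^{l}\Bigl(\frac{1-q^{2(N-r+s)}}{1-q^{2(N+s)}}\Bigr)^{1/2},\\
\langle\psi\otimes b^-,\tf^{r+l'}(\eta\otimes b)\rangle&=\prod_{s=1}^{l'}\Bigl(\frac{1-q^{2(r+s)}}{1-q^{2(N+s)}}\Bigr)^{1/2}.
\end{align*}
Consequently, with a constant $C$ depending only on $q$,
\begin{equation}\label{eq:approx}
\|a\otimes\psi\otimes b^--\tf^{r+l'}(a\otimes\eta\otimes b)\|\le C(q^{r}+q^{N-r}),
\end{equation}
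and the term $q^{N-r}$ can be omitted if $l=0$.
\end{lem}

\begin{proof}
Realize a highest weight vector of weight $N$ as the word $+\cdots+$ in $(\C^2)^{\otimes N}$. By \eqref{eq:cop},
\[
\tf^r(+\cdots+)=\binom Nr_{q^2}^{-1/2}\sum_wq^{\mathrm{inv}(w)}w .
\]
Here $w$ runs over the words with $r$ minus signs, $\mathrm{inv}(w)$ counts the pairs in which a minus precedes a plus, and the binomial coefficient is Gaussian. Adding plus signs on the left or minus signs on the right does not change $\mathrm{inv}$. So the squares of the two inner products are $\binom Nr_{q^2}/\binom{N+l}r_{q^2}$ and $\binom Nr_{q^2}/\binom{N+l'}{r+l'}_{q^2}$, as stated.

These squares are at least $1-q^{2(N-r)+2}/(1-q^2)$ and $1-q^{2r+2}/(1-q^2)$ respectively. To get \eqref{eq:approx}, attach $b^-$ first, which leaves $N-r$ unchanged, and then attach $a$. The second operation causes no error if $l=0$.
\end{proof}

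\begin{lem}\label{lm:drift}
There is a $\vartheta<1$, depending only on $q$, such that for every vector $\psi$ in any module,
\[
\|q^{\vp}(a\otimes\psi)\|\le\vartheta\|q^\vp\psi\|\ \text{ if }l>0,\qquad
\|q^{\ve}(\psi\otimes b^-)\|\le\vartheta\|q^\ve\psi\|\ \text{ if }l'>0 .
\]
\end{lem}

\begin{proof}
For distinct string basis vectors $\psi$, the vectors $q^\vp(a\otimes\psi)$ lie in orthogonal submodules or have different weights. So we may assume $\psi=\tf^r\eta$, with $\eta$ of weight $N$. All components of $a\otimes\psi$ lie in simple modules of highest weight at least $N-l$, so $\vp\ge N-r$ on each of them. On the top component $\vp=N-r+l$. By Lemma~\ref{lm:cg}, this component has squared norm at least $c_0=\prod_{s\ge1}(1-q^{2s})>0$. So we can take $\vartheta^2=1-c_0(1-q^2)$. The second inequality is proved in the same way.
\end{proof}

Now let $V$ be a module and let $a,b\in V$ be unit highest weight vectors of weights $l\ge0$ and $l'>0$. Put $a^-=\tf^la$ and $b^-=\tf^{\,l'}b$. Let $\mathcal B\subset\mathcal A$ be the union over $n$ of the algebras of intertwiners of $\cH_n$. This is an increasing union.

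\begin{prop}\label{pr:split}
Let $\cK=\ell^2(\Z)$ if $l>0$, and $\cK=\ell^2(\N)$ if $l=0$. There is a unitary
\[
\Psi:\cH(a,b^-)\to\cH(a,b)\otimes\cK
\]
such that $\Psi T=(T\otimes1)\Psi$ for all $T\in\mathcal B$.
\end{prop}

\begin{proof}
Let $(\delta_t)$ be the standard basis of $\cK$. Regard $\cH_n$ as a subspace of $\cH(a,b^-)$, and let $\iota_n$ be its embedding in $\cH(a,b)$. Define an isometry $\Psi_n:\cH_n\to\cH(a,b)\otimes\cK$ by
\[
\Psi_n(\tf^r\eta)=\iota_n(\eta)\otimes\delta_{N-r-nl},
\]
for $\eta\in\cH_n$ a highest weight vector of weight $N\geq r$. It commutes with the intertwiners of $\cH_n$.

\emph{Convergence.} Let $n'=n+p$ with $p\geq0$, and let $\psi=\tf^r\eta\in\cH_n$ be a string basis vector. Put $\psi'=\tf^{r+pl'}(a^{\otimes p}\otimes\eta\otimes b^{\otimes p})\in\cH_{n'}$. Then $\Psi_{n'}\psi'=\Psi_n\psi$. Since $(b^-)^{\otimes p}=\tf^{pl'}b^{\otimes p}$, the difference
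\[
a^{\otimes p}\otimes\psi\otimes(b^-)^{\otimes p}-\psi'
\]
is bounded by \eqref{eq:approx}, uniformly in $p$. The differences belonging to distinct basis vectors lie in orthogonal submodules or have different weights. Hence, for every $\psi\in\cH_n$ and $n'\ge n$,
\begin{equation}\label{eq:cauchy}
\|\Psi_{n'}\psi-\Psi_n\psi\|\le C\bigl(\|q^{\ve}\psi\|+\|q^{\vp}\psi\|\bigr).
\end{equation}
Here $\ve$ and $\vp$ are those of the module $\cH_n$, and the last term is absent if $l=0$.

Take $\xi\in\cH_{n_0}$. Its image in $\cH_{n_0+p}$ is $\psi=a^{\otimes p}\otimes\xi\otimes(b^-)^{\otimes p}$. Apply Lemma~\ref{lm:drift} $p$ times on the right, starting from $a^{\otimes p}\otimes\xi$. This gives $\|q^\ve\psi\|\le\vartheta^p\|\xi\|$. If $l>0$, applying it on the left, starting from $\xi\otimes(b^-)^{\otimes p}$, gives the same bound for $\|q^\vp\psi\|$. So $\Psi_n\xi$ converges. The limit extends to an isometry $\Psi$ that commutes with $\mathcal B$, and \eqref{eq:cauchy} holds with $\Psi$ in place of $\Psi_{n'}$.

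\emph{Surjectivity.} Let $\eta\in\cH_{n_0}$ be a weight vector and $\delta_t$ a basis vector of $\cK$. For $n=n_0+p$ put $\eta_n=a^{\otimes p}\otimes\eta\otimes b^{\otimes p}$. Its weight is $N_n=p(l+l')+O(1)$. Let $\eta_n^+$ be its projection onto the highest weight vectors. By \eqref{eq:cop},
\[
\|E\eta_n\|=q^{p(l'-l)/2}\|E\eta\| .
\]
On the vectors of weight $N_n\geq0$ orthogonal to the highest weight vectors, $E^*E=[\ve][\vp+1]\ge q^{-N_n}$. Therefore $\|\eta_n-\eta_n^+\|=O(q^{pl'})$.

For large $n$ put $\psi_n=\tf^{\,N_n-nl-t}\eta_n^+$. On this vector $\vp=nl+t$ and $\ve=pl'+O(1)$. By \eqref{eq:cauchy}, $\Psi\psi_n-\Psi_n\psi_n\to0$. Also
\[
\Psi_n\psi_n=\iota_n(\eta_n^+)\otimes\delta_t\longrightarrow\iota_{n_0}(\eta)\otimes\delta_t .
\]
These limits span a dense subspace, and the range of $\Psi$ is closed.
\end{proof}

\begin{prop}\label{pr:reflect}
If $l>0$, the representations of $\mathcal B$ on $\cH(a^-,b^-)$ and $\cH(a,b)$ are unitarily equivalent.
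\end{prop}

\begin{proof}
Define weight operators $\mathsf J$ on $\cH(a,b^-)$ and $\mathsf J^+$ on $\cH(a,b)$, equal on $\cH_n$ to $J-n(l-l')$ and $J-n(l+l')$ respectively. They have integer spectrum and commute with $\mathcal B$. By the definition of $\Psi_n$, the unitary $\Psi$ carries $\mathsf J$ to the operator that equals $2t-\mathsf J^+$ on $\cH(a,b)\otimes\delta_t$.

Let $\mathcal M\subset\cH(a,b^-)$ be the sum of the eigenspaces of $\mathsf J$ for two consecutive integers. For each eigenvalue of $\mathsf J^+$ there is exactly one $t$ such that $2t-\mathsf J^+$ is one of these two integers. So $\mathcal M$ is equivalent to $\cH(a,b)$ as a representation of $\mathcal B$.

The formulas \eqref{eq:cop} are unchanged if we reverse the order of the tensor factors and interchange $E\leftrightarrow F$ and $K\leftrightarrow K^{-1}$. After this change $b^-$ is a highest weight vector on the left, $a$ is a lowest weight vector on the right, and $\mathsf J$ changes sign. The same argument now shows that $\mathcal M$ is equivalent to $\cH(a^-,b^-)$.
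\end{proof}

\section{Classification of the ground states}

We return to the setting of Section~3. Let $\mu,\nu\in\Lambda$ and let $i$ be an index with $\nu_i<0$. The \emph{step at $i$} replaces $(\mu,\nu)$ by the pair $(\mu',\nu')$ below, and has a Hilbert space $\cK$ attached to it:
\[
\begin{array}{c|c|c}
 & (\mu',\nu') & \cK\\ \hline
\mu_i>0 & (\mu,s_i\nu) & \ell^2(\Z)\\
\mu_i=0 & (\mu,s_i\nu) & \ell^2(\N)\\
\mu_i<0 & (s_i\mu,s_i\nu) & \C
\end{array}
\]
The \emph{cost} of the step is the integer $\min\{\mu_i,0\}-\nu_i$.

\begin{thm}[Factorization theorem]\label{th:fact}
Let $h$ be an interaction that vanishes on $\cE$ and is symmetric at $i$ with constant $c_i$. If the step at $i$ takes $(\mu,\nu)$ to $(\mu',\nu')$ and has cost $\tau$, then
\[
H_{\mu\nu}\cong\bigl(H_{\mu'\nu'}+2c_i\tau\bigr)\otimes1_\cK .
\]
\end{thm}

\begin{proof}
Regard $V$ as a $U_i$-module, and put $a=v_{\mu'}$ and $b=v_{\nu'}$. Up to a phase, $v_\nu=b^-$, and $v_\mu$ is $a$ if $\mu_i\ge0$ and $a^-$ if $\mu_i<0$. Proposition~\ref{pr:split} or~\ref{pr:reflect} gives a unitary $\cH_{\mu\nu}\to\cH_{\mu'\nu'}\otimes\cK$ that commutes with $\mathcal B$.

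The finite volume Hamiltonians of $h-c_i\partial J_i$ belong to $\mathcal B$. Their unitary groups converge strongly in both representations. By \eqref{eq:tele} we get
\[
H_{\mu\nu}-c_i(\mu_i-\nu_i)\cong\bigl(H_{\mu'\nu'}-c_i(\mu'_i-\nu'_i)\bigr)\otimes1_\cK .
\]
Since $\mu_i'=|\mu_i|$ and $\nu_i'=-\nu_i$, this is the assertion.
\end{proof}

The next lemma is where the affine node is essential.

\begin{lem}\label{lm:walk}
Every pair $(\mu,\nu)$ can be taken to $(\lambda,\lambda)$ by finitely many steps with indices in $I$.
\end{lem}

\begin{proof}
A step with $\mu_i>0$ strictly increases $(\mu|\nu)$. Any other step applies $s_i$ to both weights and preserves $(\mu|\nu)$. Replace the given pair by one with the largest inner product among those that can be reached from it. All further steps are then of the second kind.

Choose a positive multiple $\xi$ of $-\nu$ in the coroot lattice. Let $s_{i_p}\cdots s_{i_1}$ be a reduced word for the translation $t_\xi$ in the affine Weyl group. The inversions of $t_\xi$ are affine roots with classical parts $\beta_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$. These run, with repetitions, through exactly the roots $\beta$ with $(\xi|\beta)>0$, that is, with $(\nu|\beta)<0$. Now
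\[
(s_{i_{r-1}}\cdots s_{i_1}\nu\,|\,\alpha_{i_r})=(\nu|\beta_r)<0,
\]
so the steps at $i_1,\dots,i_p$ can be made in succession. As they are of the second kind, $(\mu|\beta_r)\le0$ for all $r$.

Thus no root is strictly negative on $\nu$ and strictly positive on $\mu$. A closed Weyl chamber containing $\mu+\nu$ therefore contains both $\mu$ and $\nu$. Since they are conjugate, $\mu=\nu$. Finally, steps with indices in $I_0$ take $(\nu,\nu)$ to $(\lambda,\lambda)$.
\end{proof}

\begin{thm}\label{th:main}
Consider the chain of any nontrivial Kirillov--Reshetikhin module of $U_q(\widehat\g)$, with $0<q<1$. For $\mu,\nu\in W\lambda$ choose a sequence of steps from $(\mu,\nu)$ to $(\lambda,\lambda)$, and let $\cK_{\mu\nu}$ be the tensor product of the spaces attached to them.
\begin{enumerate}
\item The number $\kappa\,e(\mu,\nu)$ is the sum of the costs of the steps, and
\[
H_{\mu\nu}-e(\mu,\nu)\cong H_{\lambda\lambda}\otimes1_{\cK_{\mu\nu}} .
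\]
\item The space $\cG_{\mu\nu}$ corresponds to $\Omega_\lambda\otimes\cK_{\mu\nu}$ under this equivalence. It is one dimensional if $\mu=\nu$, and infinite dimensional otherwise.
\item The pure ground states are exactly the vector states given by unit vectors in the spaces $\cG_{\mu\nu}$. They form exactly $|W\lambda|^2$ unitary equivalence classes, and every ground state is a countable convex combination of them.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{pr:affine}, Theorem~\ref{th:fact} applies to every step, with $2c_i=1/\kappa$. Together with Proposition~\ref{pr:sectors}(2), this gives (1) and the first assertion of (2). If $\mu\ne\nu$, the inner product has to increase along the sequence, so at least one factor $\ell^2(\Z)$ occurs. Part (3) now follows from Proposition~\ref{pr:sectors}(1).
\end{proof}

\begin{rem}
The equivalence is constructive. By the proof of Proposition~\ref{pr:split}, the vector $\Psi^{-1}(\eta\otimes\delta_t)$ is the norm limit of the vectors $\tf^{\,N_n-nl-t}\eta_n^+$. So an orthonormal basis of $\cG_{\mu\nu}$ is obtained from the product vector $\Omega_\lambda$ by an iterated limit of Kashiwara operators.
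\end{rem}

\section{Consequences of the classification}

The first two corollaries concern the Kirillov--Reshetikhin chain with $\lambda=k\varpi_j$. Put $m=(\lambda|\alpha_j)=kd_j$.

\begin{cor}\label{cr:gap}
The GNS Hamiltonians of all pure ground states have the same spectrum. Its smallest nonzero point is
\[
\gamma=\frac{1-q^m}{1+q^m}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{th:main} we need only consider $H_{\lambda\lambda}$. Write $v=v_\lambda$.

Let $\xi\perp\Omega_\lambda$ be a local unit vector. Choose $n$ so large that $\xi\in\cH_n$ has first and last factor $v$, and put
\[
f(z)=\langle\xi,R_{n-1}(z)\cdots R_{-n+1}(z)\,\xi\rangle ,
\]
where $R_x$ acts at the sites $x,x+1$. If $\zeta^\kappa=1$, the operators $g_\zeta$ in \eqref{eq:gauge} cancel at the interior sites and fix $v$ at the two ends. So $f(\zeta z)=f(z)$, and $f(z)=f_1(z^\kappa)$ with $f_1'(1)=\langle\xi,H_{\lambda\lambda}\xi\rangle$.

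At $z=0$ the product moves the first factor $v$ to the last site. It picks up the factor $q^{(\lambda|\lambda-\beta)}$ on passing a vector of weight $\beta$. For $\beta\ne\lambda$ the exponent is a positive multiple of $m$. Hence $|f_1(0)|\le q^m$, and \eqref{eq:julia} gives $H_{\lambda\lambda}\ge\gamma$ on $\Omega_\lambda^\perp$.

To see that $\gamma$ is in the spectrum, note that by (F4) the space $V_{\lambda-\alpha_j}$ is spanned by $v'=F_jv/\|F_jv\|$. Let $L$ be the span of $v\otimes v'$ and $v'\otimes v$. By \eqref{eq:gauge}, $\det R(z)|_L=B(z^\kappa)$. Here $B$ is a finite Blaschke product with $B(1)=1$ and $B(0)=-q^{2m}$.

Suppose $B(z^\kappa)=0$. Then $\ker R(z)$ is a submodule that has the weight $2\lambda-\alpha_j$ but not $2\lambda$. So $2\lambda-\alpha_j$ has multiplicity at most $1$ in the composition factor of $V^z\otimes V$ with highest weight $2\lambda$. By (F4) the two strings of length $k$ must join to form one string, which forces $z^\kappa=q_j^{2k}=q^{2m}$. In view of the value of $B(0)$, we get $B(y)=(y-q^{2m})/(1-q^{2m}y)$. Thus
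\begin{equation}\label{eq:trace}
\mathrm{Tr}(h|_L)=B'(1)=\frac{1+q^{2m}}{1-q^{2m}} .
\end{equation}

The interaction $h-c_j\partial J_j$ has the same trace on $L$, and the same Hamiltonian $H_{\lambda\lambda}$. It kills $\Delta(F_j)(v\otimes v)$, which is proportional to $v\otimes v'+q^mv'\otimes v$. Identify the vectors with one factor $v'$ and all other factors $v$ with $\ell^2(\Z)$. This is an invariant subspace, on which the quadratic form of $H_{\lambda\lambda}$ is
\[
\frac1{1-q^{2m}}\sum_x|\psi(x)-q^m\psi(x+1)|^2 .
\]
The bottom of its spectrum is $(1-q^m)^2/(1-q^{2m})=\gamma$.
\end{proof}

Let $d(\mu,\nu)$ be the least $d$ such that $F_{i_1}\cdots F_{i_d}v_\mu$ is a nonzero multiple of $v_\nu$ for some $i_1,\dots,i_d\in I$. We put $d(\mu,\nu)=\infty$ if there is no such $d$.

\begin{cor}\label{cr:energy}
One has $e(\mu,\nu)=d(\mu,\nu)/\kappa$. Every pure ground state is a zero-energy state of a positive interaction equivalent to $h$.
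\end{cor}

\begin{proof}
Let $D\le d(\mu,\nu)$ be a nonnegative integer. For $r<D$ let $V[r]$ be the span of the vectors $F_{i_1}\cdots F_{i_d}v_\mu$ with $d\le r$, and put $V[r]=V$ for $r\ge D$. Let $X$ be the operator equal to $r$ on $V[r]\ominus V[r-1]$, where $V[-1]=0$. Then $Xv_\mu=0$ and $Xv_\nu=Dv_\nu$.

By \eqref{eq:series}, the coefficient of $z^d$ in $R(z)$ maps $V[r]\otimes V$ into $V\otimes V[r+d]$. Hence
\[
(1\otimes z^{-X})R(z)(z^X\otimes1)
\]
is holomorphic in the disc. It is unitary on the circle and equals $1$ at $z=1$. By \eqref{eq:julia}, $\kappa h+\partial X\ge0$. By \eqref{eq:tele}, $\kappa H_{\mu\nu}\ge D$. This shows that $d(\mu,\nu)$ is finite and at most $\kappa\,e(\mu,\nu)$.

For the reverse inequality, consider a step at $i$ of cost $\tau$. The vector $v_\mu$ is proportional to $F_i^{-\min\{\mu_i,0\}}v_{\mu'}$. So $v_\nu$ is obtained from $v_{\mu'}$ by a monomial in the $F$'s of length $d(\mu,\nu)-\min\{\mu_i,0\}$. Apply $E_i^{-\nu_i}$, which takes $v_\nu$ to a nonzero multiple of $v_{\nu'}$. As $E_iv_{\mu'}=0$, each factor $E_i$ shortens the monomials by one. Thus $d(\mu',\nu')\le d(\mu,\nu)-\tau$. Summing over the steps in Theorem~\ref{th:main} gives $d(\mu,\nu)\ge\kappa\,e(\mu,\nu)$.

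Finally take $D=d(\mu,\nu)$. The positive interaction $h+\kappa^{-1}\partial X$ has Hamiltonian $H_{\mu\nu}-e(\mu,\nu)$, so each of its terms vanishes on $\cG_{\mu\nu}$.
\end{proof}

\begin{exm}
Let $\g=\mathfrak{sl}_N$ and $V=\C^N$, with weight basis $v_1,\dots,v_N$. Write $\langle b-a\rangle\in\{0,\dots,N-1\}$ for the residue of $b-a$ modulo $N$. The operator $h-N^{-1}\partial\rho^\vee$ commutes with $U_q(\g)$, so it is determined by \eqref{eq:trace}. One finds $h(v_a\otimes v_a)=0$ and, for $a\ne b$,
\[
h(v_a\otimes v_b)=\Bigl(\frac{q^2}{1-q^2}+\frac{\langle b-a\rangle}N\Bigr)v_a\otimes v_b-\frac q{1-q^2}\,v_b\otimes v_a .
\]
This is the ferromagnetic Perk--Schultz chain. For $a\neq b$ the only possible step replaces $(a,b)$ by $(a,b-1)$, with indices modulo $N$. So there are $N^2$ classes of pure ground states, and for $a\ne b$,
\[
\cG_{ab}\cong\ell^2\bigl(\Z\times\N^{\langle b-a\rangle-1}\bigr),\qquad e(a,b)=\langle b-a\rangle/N .
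\]
For $N=2$ we recover the classification of \cite{Mat} and the gap of \cite{KN97}.
\end{exm}

We finish with the invariant ferromagnets. For $\mu\in W\lambda$ let $w_\mu$ be the shortest element of $W$ with $w_\mu\lambda=\mu$. Write $\mu\preceq\nu$ if $w_\mu\le w_\nu$ in the Bruhat order.

\begin{thm}\label{th:bruhat}
Let $g$ be any invariant ferromagnet on $V(\lambda)$, and let $G_{\mu\nu}$ be its Hamiltonians.
\begin{enumerate}
\item Every pure ground state is a vector state of some $\pi_{\mu\nu}$. The zero-energy states are exactly the countable convex combinations of the vector states given by the spaces $\ker G_{\mu\nu}$.
\item $\ker G_{\mu\nu}\ne0$ if and only if $\mu\preceq\nu$.
\item If $\mu\preceq\nu$, then $G_{\mu\nu}\cong G_{\lambda\lambda}\otimes1$ on $\cH_{\lambda\lambda}\otimes\ell^2(\Z^r\times\N^s)$, with $r+s=\ell(w_\nu)-\ell(w_\mu)$. In particular, all pure zero-energy states have the same spectrum and the same positive gap.
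\end{enumerate}
\end{thm}

\begin{proof}
Let $h=g+\epsilon\,\partial\rho^\vee$ be as in Proposition~\ref{pr:finite}. By \eqref{eq:tele},
\begin{equation}\label{eq:GH}
G_{\mu\nu}=H_{\mu\nu}+\epsilon\langle\nu-\mu,\rho^\vee\rangle .
\end{equation}
The interactions $g$ and $h$ have the same ground states. Also, a vector lies in $\ker G_{\mu\nu}$ exactly when it is killed by every $g_x$. So (1) follows from Proposition~\ref{pr:sectors}.

The interaction $g$ is symmetric at every $i\in I_0$, with $c_i=0$. Make steps with indices in $I_0$ until the second weight is $\lambda$, and let $(\mu^\circ,\lambda)$ be the final pair. By Theorem~\ref{th:fact}, $G_{\mu\nu}\cong G_{\mu^\circ\lambda}\otimes1$. By the lifting property of the Bruhat order \cite[Proposition~2.2.7]{BB}, a step satisfies $\mu'\preceq\nu'$ if and only if $\mu\preceq\nu$. Hence $\mu^\circ=\lambda$ exactly when $\mu\preceq\nu$.

If $\mu^\circ\ne\lambda$, then \eqref{eq:GH} gives $G_{\mu^\circ\lambda}\ge\epsilon\langle\lambda-\mu^\circ,\rho^\vee\rangle>0$, so the kernel is zero. If $\mu^\circ=\lambda$, then $G_{\lambda\lambda}=H_{\lambda\lambda}$ has a one dimensional kernel and a gap, by Proposition~\ref{pr:sectors}(2). Each step lowers $\ell(w_\nu)$ by one, and it lowers $\ell(w_\mu)$ exactly when its space $\cK$ is $\C$. This gives the value of $r+s$.
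\end{proof}

\begin{rem}
For $\g=\mathfrak{sl}_2$ and $V=\C^2$, the three pairs $\mu\preceq\nu$ are the three classes in \cite[Theorem~1]{GW}. For a general invariant ferromagnet and $\mu\not\preceq\nu$, we have shown that $\cH_{\mu\nu}$ contains no zero-energy state, but we have not decided whether it contains a ground state. For the integrable chains it always does, by Theorem~\ref{th:main}. The twisted affine types are not treated here.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ASW} F. C. Alcaraz, S. R. Salinas and W. F. Wreszinski, Anisotropic ferromagnetic quantum domains, \emph{Phys. Rev. Lett.} 75 (1995), 930--933.
\bibitem{BN} J. Beck and H. Nakajima, Crystal bases and two-sided cells of quantum affine algebras, \emph{Duke Math. J.} 123 (2004), 335--402.
\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, second edition, Springer, 1997.
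\bibitem{CNN} M. Cha, P. Naaijkens and B. Nachtergaele, The complete set of infinite volume ground states for Kitaev's abelian quantum double models, \emph{Comm. Math. Phys.} 357 (2018), 125--157.
\bibitem{Ch} V. Chari, Braid group actions and tensor products, \emph{Int. Math. Res. Not.} 2002, 357--382.
\bibitem{CP} V. Chari and A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.
\bibitem{De} V. V. Deodhar, On some geometric aspects of Bruhat orderings I, \emph{Invent. Math.} 79 (1985), 499--511.
\bibitem{FR} I. B. Frenkel and N. Yu. Reshetikhin, Quantum affine algebras and holonomic difference equations, \emph{Comm. Math. Phys.} 146 (1992), 1--60.
\bibitem{GP} M. Giri and A. K. Pal, Irreducible representations of the crystallization of the quantized function algebras $C(SU_q(n+1))$, arXiv preprint, 2024.
\bibitem{GW} C.-T. Gottstein and R. F. Werner, Ground states of the infinite $q$-deformed Heisenberg ferromagnet, arXiv:cond-mat/9501123.
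\bibitem{He} D. Hernandez, The Kirillov--Reshetikhin conjecture and solutions of $T$-systems, \emph{J. Reine Angew. Math.} 596 (2006), 63--87.
\bibitem{Ka91} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \emph{Duke Math. J.} 63 (1991), 465--516.
\bibitem{Ka02} M. Kashiwara, On level-zero representations of quantized affine algebras, \emph{Duke Math. J.} 112 (2002), 117--175.
\bibitem{KN97} T. Koma and B. Nachtergaele, The spectral gap of the ferromagnetic XXZ chain, \emph{Lett. Math. Phys.} 40 (1997), 1--16.
\bibitem{KN98} T. Koma and B. Nachtergaele, The complete set of ground states of the ferromagnetic XXZ chains, \emph{Adv. Theor. Math. Phys.} 2 (1998), 533--558.
\bibitem{Mat} T. Matsui, On ground states of the one-dimensional ferromagnetic XXZ model, \emph{Lett. Math. Phys.} 37 (1996), 397--403.
\bibitem{Na} H. Nakajima, Extremal weight modules of quantum affine algebras, \emph{Adv. Stud. Pure Math.} 40 (2004), 343--369.
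\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Soci\'et\'e Math\'ematique de France, 2013.
\bibitem{PS} J. H. H. Perk and C. L. Schultz, New families of commuting transfer matrices in $q$-state vertex models, \emph{Phys. Lett. A} 84 (1981), 407--410.
\bibitem{Ta} M. Tadi\'c, An external approach to unitary representations, \emph{Bull. Amer. Math. Soc.} 28 (1993), 215--252.
\bibitem{ZF} A. B. Zamolodchikov and V. A. Fateev, A model factorized $S$-matrix and an integrable spin-1 Heisenberg chain, \emph{Soviet J. Nuclear Phys.} 32 (1980), 298--303.
\end{thebibliography}

\end{document}
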